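\documentclass[aps,prl,amssymb,onecolumn,nobibnotes]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\ccite}[1]{\textsuperscript{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A loophole-free Bell test that yields one third of a bit of evidence per entangled pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell's theorem\ccite{1} exposes local realism to experiment, and since 2015 it has been tested with the detection and locality loopholes closed together\ccite{2-6}. When entanglement is heralded, the supply of entangled pairs limits how decisive the result can be: the first loophole-free experiment\ccite{2} collected 245 pairs and reached $p=0.039$. The evidence\ccite{7} $-\log_2p$ supplied by a perfect pair is 0.046 bit in the CHSH test\ccite{8} and 0.085 bit in the magic square test\ccite{9,10}. The latter is the highest rate known to us for independently chosen inputs, whereas the known upper limit\ccite{11} is one bit. Here we construct an event-ready test with independent, uniformly random inputs that asymptotically yields $1/3$ bit per pair. According to quantum theory, $n=3r$ pairs measured with Clifford circuits pass the test with certainty. We prove that every local realist model passes with probability at most $2^{12-n/3}$, whatever memory the devices have. For 245 perfect pairs this gives $p<2\times10^{-21}$. We also prove that the exponent is optimal among symmetric tests that are passed with certainty, and that no test with independent inputs can exceed $1/2$ bit per pair. These theoretical results narrow the uncertainty in the ultimate yield of a loophole-free Bell test from a factor of more than eleven to a factor of $3/2$.
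\end{abstract}

\maketitle

Our test uses two boxes, A and B, each of which receives $n=3r$ input bits and returns $n$ output bits. We read every string as a vector with three entries in the finite field $\F$ of $q=2^r$ elements. The inputs $a,b\in\F^3$ are independent and uniformly random. The outputs $x,y\in\F^3$ \emph{win} the trial if
\begin{equation}\label{eq:win}
\big[(x+y)\cdot(a+b)\big]^2=(a_1+b_1)(a_2+b_2)(a_3+b_3),
\end{equation}
with all arithmetic in $\F$.

Boxes that answer at random win with probability at least $1/q$. Our main result is that hidden variables improve on guessing by no more than a constant factor. If the inputs are free and the boxes cannot communicate during the trial, then local realism implies the Bell inequality
\begin{equation}\label{eq:bell}
\Pr[\mathrm{win}]\le\frac{4096}{q}=2^{12-n/3}.
\end{equation}

Entangled boxes can win every time. Let them share $n$ pairs in the state $(\ket{00}+\ket{11})/\sqrt2$, which is a singlet up to a local rotation. Each box divides its qubits into three registers of $r$ qubits, with joint basis states $\ket u$, $u\in\F^3$. On input $a$, box A applies the phase
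\begin{equation}\label{eq:phase}
\ket u\mapsto(-1)^{\Tr\,Q_a(u)}\ket u,\qquad Q_a(u)=a_1u_2u_3+a_2u_3u_1+a_3u_1u_2,
\end{equation}
where $\Tr$ is the trace from $\F$ to $\{0,1\}$. It then reads out every qubit along X. Box B does the same with $b$. The outcomes always satisfy equation~\eqref{eq:win} (Methods).

To compare tests we use the evidence per pair: the expected value of $-\log_2p$, divided by the number of pairs consumed, in the limit of many pairs. For repeated identical trials this is the statistical strength of van Dam, Gill and Gr\"unwald\ccite{7}, counted per pair. A loophole-free design must meet two requirements. First, each input must be generated too late to reach the other box. Any correlation between the inputs would have to come from their common past, where hidden variables could share in it, so we require independent inputs. Second, once the inputs are given, every trial counts, along with the pairs it has used.

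Later loophole-free experiments\ccite{3-6} reached much smaller $p$-values than Hensen et al.\ccite{2} by running many more trials, each on a single pair. Optimized tests on qutrits\ccite{12} stay below the rate of the magic square test\ccite{9,10}, which has local bound $8/9$ and uses two pairs. Ara\'ujo, Hirsch and Quintino\ccite{13} showed that one trial can give an arbitrarily small $p$-value. Their first construction, parallel repetition, does not raise the evidence per pair. Their second uses the Khot--Vishnoi game\ccite{14}, whose inputs are correlated. So are the inputs of Lau's recent two-pair game\ccite{15} with local bound $31/35$. Closest to our approach, Bavarian and Shor\ccite{16} used incidence geometry to bound a finite-field version of the CHSH test, but its quantum winning probability tends to zero as the field grows. Our measurements are finite-field relatives of Mermin's three-qubit constructions\ccite{17}.

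The test fits the event-ready scheme\ccite{18} used in ref.~2. Pairs are heralded and stored one by one, and the event-ready signal is given when $n$ of them are available. Only then are the inputs generated. The phase \eqref{eq:phase} takes at most $3r^2$ controlled-Z gates, and the separation of the boxes must allow these gates and the readout to finish before light can carry an input across. Every readout produces an output, so fair sampling is not assumed.

To prove inequality~\eqref{eq:bell} we sort the winning input pairs of a local model into \emph{cells}, which are sets of coplanar inputs whose answers all fit together. In each plane the answers define one line in every direction of a three-dimensional space, and cells are the points where these lines meet. A Kakeya estimate\ccite{19-22} shows that large cells are rare. The cells containing a fixed input form a second three-dimensional space, in which each winning partner of that input traces a curve. A joints argument\ccite{23-25} shows that a small set of cells accounts for only part of the incidences with these curves. The rest lie in small cells, which bounds the number of partners (Methods).

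We evaluate the test in two scenarios. In the first, pairs and random number generators are perfect. A single win then rejects local realism with $p\le2^{12-n/3}$. The evidence per pair tends to $1/3$ bit, almost four times that of the magic square (Table~\ref{tab}), and the $p$-value is smaller than that of repeated magic square trials from 51 pairs onward. With 245 pairs we can take $r=81$ and obtain $p\le2^{-69}\approx1.7\times10^{-21}$. The magic square would give $(8/9)^{122}\approx6\times10^{-7}$.

\begin{table}[t]
\caption{\label{tab}\textbf{Evidence against local realism with independent inputs.} Values are asymptotic, in bits per perfect pair.}
\begin{tabular}{lc}
\hline\hline
CHSH test\ccite{7,8} & 0.046\\
Magic square test\ccite{9,10} & 0.085\\
Test of equation~\eqref{eq:win} & $1/3$\\
\hline
Upper limit for symmetric tests passed with certainty (this work) & $1/3$\\
Upper limit for all tests (this work) & $1/2$\\
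Previous upper limit\ccite{11} & 1\\
\hline\hline
\end{tabular}
\end{table}

The second scenario allows imperfect inputs and imperfect pairs. If each input bit can be predicted with probability at most $(1+\eta)/2$, the rate falls by at most $2\log_2(1+\eta)$ and stays positive for $\eta\le0.12$. Noisy pairs can be distilled\ccite{26} before the event-ready signal. This opens no loophole, because inequality~\eqref{eq:bell} holds for every preparation. Take independent depolarized pairs with the fidelity 0.92 estimated in ref.~2, together with ideal inputs and local operations. The rate is then 0.157 bit per raw pair, against 0.018 bit for CHSH trials on the same pairs. From 245 such pairs the test gives $p\le3.1\times10^{-5}$ with probability greater than $2/3$ (Methods).

We prove two limits on further improvement. Call a trial \emph{symmetric} if the boxes share a maximally entangled state, draw their inputs from the same distribution, and for equal inputs perform projective measurements that are complex conjugates of each other. Our test is symmetric. Any winning condition that a symmetric trial in local dimension $d$ meets with certainty can be met by a local model with probability
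\begin{equation}\label{eq:sym}
\Pr[\mathrm{win}]\ge d^{-1/3}.
\end{equation}
For $d=2^n$ this matches inequality~\eqref{eq:bell} up to the constant factor. The bound multiplies over successive trials, so splitting the pairs into smaller tests cannot help.

The second limit covers every experiment with independent inputs that starts from $n$ pairs. It allows arbitrary measurements, adaptive choices, classical communication between trials and reuse of leftover entanglement. For any valid $p$-value,
\begin{equation}\label{eq:half}
\av{-\log_2p}\le\frac n2+2\log_2(n+2)+\frac12 .
\end{equation}
This halves the limit set by the relative entropy of entanglement\ccite{11}, whose derivation does not use independence of the inputs.

The best evidence per pair therefore lies between $1/3$ and $1/2$ bit. We have not determined its exact value. By inequality~\eqref{eq:sym}, a better test must be asymmetric or must sometimes fail. Our results are also predictions rather than measurements: the test needs many stored qubits and accurate gates inside the locality window, which is beyond the loophole-free setups built so far. The constant 4096 has not been optimized. Reducing it would bring the advantage to smaller registers, and so closer to quantum network nodes that can process pairs faster than they can generate them.

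\vspace{0.5cm}\hrule\vspace{0.5cm}

{\small
\begin{enumerate}
\item Bell, J. S. On the Einstein Podolsky Rosen paradox. \emph{Physics} \textbf{1}, 195 (1964).
\item Hensen, B. et al. Loophole-free Bell inequality violation using electron spins separated by 1.3 kilometres. \emph{Nature} \textbf{526}, 682 (2015); arXiv:1508.05949.
\item Giustina, M. et al. Significant-loophole-free test of Bell's theorem with entangled photons. \emph{Phys. Rev. Lett.} \textbf{115}, 250401 (2015).
\item Shalm, L. K. et al. Strong loophole-free test of local realism. \emph{Phys. Rev. Lett.} \textbf{115}, 250402 (2015).
\item Rosenfeld, W. et al. Event-ready Bell test using entangled atoms simultaneously closing detection and locality loopholes. \emph{Phys. Rev. Lett.} \textbf{119}, 010402 (2017).
\item Storz, S. et al. Loophole-free Bell inequality violation with superconducting circuits. \emph{Nature} \textbf{617}, 265 (2023).
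\item van Dam, W., Gill, R. D. \& Gr\"unwald, P. D. The statistical strength of nonlocality proofs. \emph{IEEE Trans. Inf. Theory} \textbf{51}, 2812 (2005).
\item Clauser, J. F., Horne, M. A., Shimony, A. \& Holt, R. A. Proposed experiment to test local hidden-variable theories. \emph{Phys. Rev. Lett.} \textbf{23}, 880 (1969).
\item Cabello, A. ``All versus nothing'' inseparability for two observers. \emph{Phys. Rev. Lett.} \textbf{87}, 010403 (2001).
\item Aravind, P. K. Quantum mysteries revisited again. \emph{Am. J. Phys.} \textbf{72}, 1303 (2004).
\item Horodecki, K. \& Murta, G. Bounds on quantum nonlocality via partial transposition. \emph{Phys. Rev. A} \textbf{92}, 010301 (2015).
\item Ac\'in, A., Gill, R. \& Gisin, N. Optimal Bell tests do not require maximally entangled states. \emph{Phys. Rev. Lett.} \textbf{95}, 210402 (2005).
\item Ara\'ujo, M., Hirsch, F. \& Quintino, M. T. Bell nonlocality with a single shot. \emph{Quantum} \textbf{4}, 353 (2020).
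\item Buhrman, H., Regev, O., Scarpa, G. \& de Wolf, R. Near-optimal and explicit Bell inequality violations. \emph{Theory Comput.} \textbf{8}, 623 (2012).
\item Lau, T. Beyond the magic square game: widening the gap for two Bell states. arXiv:2603.20748 (2026).
\item Bavarian, M. \& Shor, P. W. Information causality, Szemer\'edi--Trotter and algebraic variants of CHSH. arXiv:1311.5186 (2013).
\item Mermin, N. D. Hidden variables and the two theorems of John Bell. \emph{Rev. Mod. Phys.} \textbf{65}, 803 (1993).
\item \.Zukowski, M., Zeilinger, A., Horne, M. A. \& Ekert, A. K. ``Event-ready-detectors'' Bell experiment via entanglement swapping. \emph{Phys. Rev. Lett.} \textbf{71}, 4287 (1993).
\item Dvir, Z. On the size of Kakeya sets in finite fields. \emph{J. Amer. Math. Soc.} \textbf{22}, 1093 (2009).
\item Ellenberg, J. S., Oberlin, R. \& Tao, T. The Kakeya set and maximal conjectures for algebraic varieties over finite fields. \emph{Mathematika} \textbf{56}, 1 (2010).
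\item Dhar, M. Maximal and $(m,\epsilon)$-Kakeya bounds over $\mathbb Z/N\mathbb Z$ for general $N$. arXiv:2209.11443 (2022).
\item Nie, Z. \& Wang, A. Y. Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry. \emph{J. Combin. Theory A} \textbf{134}, 196 (2015).
\item Guth, L. \& Katz, N. H. Algebraic methods in discrete analogs of the Kakeya problem. \emph{Adv. Math.} \textbf{225}, 2828 (2010).
\item Kaplan, H., Sharir, M. \& Shustin, E. On lines and joints. \emph{Discrete Comput. Geom.} \textbf{44}, 838 (2010).
\item Quilodr\'an, R. The joints problem in $\mathbb R^n$. \emph{SIAM J. Discrete Math.} \textbf{23}, 2211 (2010).
\item Bennett, C. H., DiVincenzo, D. P., Smolin, J. A. \& Wootters, W. K. Mixed-state entanglement and quantum error correction. \emph{Phys. Rev. A} \textbf{54}, 3824 (1996).
\item Seroussi, G. \& Lempel, A. Factorization of symmetric matrices and trace-orthogonal bases in finite fields. \emph{SIAM J. Comput.} \textbf{9}, 758 (1980).
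\item Elkouss, D. \& Wehner, S. (Nearly) optimal P values for all Bell inequalities. \emph{npj Quantum Inf.} \textbf{2}, 16026 (2016).
\item Sutter, D., Berta, M. \& Tomamichel, M. Multivariate trace inequalities. \emph{Commun. Math. Phys.} \textbf{352}, 37 (2017).
\item Brand\~ao, F. G. S. L. \& Harrow, A. W. Quantum de Finetti theorems under local measurements with applications. \emph{Commun. Math. Phys.} \textbf{353}, 469 (2017).
\end{enumerate}}

\vspace{0.3cm}\hrule\vspace{0.3cm}

\section*{Methods}

\noindent\textbf{Quantum prediction.}
The field has characteristic two, so squaring is an additive bijection and $\Tr\,z^2=\Tr\,z$. Define the quadratic forms
\[
G_{a,x}(u)=(x\cdot u)^2+Q_a(u).
\]
They satisfy
\begin{equation}\label{eq:forms}
G_{a,x}+G_{b,y}=G_{a+b,x+y},\qquad G_{a,x}(u+v)=G_{a,x}(u)+G_{a,x}(v)+\det(a,u,v).
\end{equation}
Write $e=a+b$ and $f=x+y$. Since $Q_e(e)=e_1e_2e_3$, the winning condition is $G_{e,f}(e)=0$.

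Identify field elements with bit strings through a basis $\theta_1,\dots,\theta_r$ with $\Tr(\theta_i\theta_j)=\delta_{ij}$, which exists for every $r$ (ref.~27). Put $\chi(z)=(-1)^{\Tr z}$. Readout along X projects onto the states $q^{-3/2}\sum_u\chi(x\cdot u)\ket u$. The phase $\chi(a_1u_2u_3)$ is a product of controlled-Z gates, one between qubit $i$ of register 2 and qubit $j$ of register 3 whenever $\Tr(a_1\theta_i\theta_j)=1$. The other two terms of $Q_a$ are implemented in the same way.

The shared state is $q^{-3/2}\sum_u\ket u\ket u$, so the outcome $(x,y)$ has amplitude $q^{-9/2}\sum_u\chi(Q_e(u)+f\cdot u)$. For any $c\in\F$, the substitution $u\to u+ce$ leaves this sum unchanged. It also multiplies every term by
\[
\chi(c^2e_1e_2e_3+c\,f\cdot e)=\chi\big(c^2G_{e,f}(e)\big).
\]
If $G_{e,f}(e)\neq0$, this factor is $-1$ for some $c$. Losing outcomes therefore have amplitude zero.

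\medskip\noindent\textbf{Local bound: reduction to one response function.}
The inputs are independent of the hidden variable, so it suffices to treat deterministic responses $x=\alpha(a)$ and $y=\beta(b)$. Call a pair $(a,b)$ \emph{vertical} if $(a_1,a_2)=(b_1,b_2)$. There are $q^4$ such pairs.

For a single function $\alpha$, write $G_a=G_{a,\alpha(a)}$. Call $a$ and $b$ \emph{neighbours} if they are not vertical and $(G_a+G_b)(a+b)=0$. Let $a$ have $q^2\delta_a$ neighbours, and let $K=\av{\delta_a}$ be the average over $a$. There are then $Kq^5$ ordered pairs of neighbours. We will prove that, for every $\alpha$,
\begin{equation}\label{eq:K}
K<3841 .
\end{equation}

To see that this suffices, take one of the $q^3(q+1)$ non-vertical lines in $\F^3$, with direction $e$. Distinct points $a,b$ on it win exactly when $G_{a,\alpha(a)}(e)=G_{b,\beta(b)}(e)$. Let the two sides take the value $z$ at $n_z$ and $n_z'$ points of the line. The number of wins on the line is at most
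\[
\sum_zn_zn_z'\le\tfrac12\sum_z\big(n_z^2+n_z'^2\big).
\]
Here $\sum_zn_z^2$ equals $q$ plus the number of ordered pairs of neighbours on the line for $\alpha$, and likewise for $\beta$. Summing over lines and adding the vertical pairs gives fewer than $3841q^5+q^4(q+1)+q^4<4096q^5$ wins among the $q^6$ input pairs. This is inequality~\eqref{eq:bell}.

\medskip\noindent\textbf{Local bound: cells.}
By a plane we mean one of the $q^3$ sets $\pi=\{a:a_3=\lambda a_1+\mu a_2+\nu\}$. Its directions are spanned by $u=(1,0,\lambda)$ and $v=(0,1,\mu)$. To each $a\in\pi$ we attach the line
\[
\ell_{a,\pi}=\big\{\big(G_a(u)+wa_2^2,\;G_a(v)+wa_1^2,\;w\big):w\in\F\big\}
\]
in an auxiliary copy of $\F^3$. For fixed $\pi$, each direction $(\sigma,1)$ with $\sigma\in\F^2$ occurs exactly once among these $q^2$ lines.

Take distinct $a,b\in\pi$, and put $e=a+b=e_1u+e_2v$ and $g=G_a+G_b$. Their lines meet at height $w$ exactly when
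\begin{equation}\label{eq:meet}
g(u)=we_2^2,\qquad g(v)=we_1^2 .
\end{equation}
Since $(e_1,e_2)\neq0$, such a $w$ exists exactly when $e_1^2g(u)+e_2^2g(v)=0$. By equation~\eqref{eq:forms} and $\det(e,u,v)=0$, this expression equals $g(e)$. So the lines meet, in a single point, if and only if $a$ and $b$ are neighbours.

A \emph{cell} $C$ is a plane $\pi$ together with a point of the auxiliary space. Its members are the $a\in\pi$ whose lines pass through that point. Let $m_C$ be the number of members, and let $c_C$ be the largest number of members that are collinear in $\pi$. Each $a$ belongs to $q^3$ cells, which we label by $(\lambda,\mu,w)\in\F^3$. Two neighbours lie in $q$ common planes and share one cell in each. Hence
\begin{equation}\label{eq:count}
\sum_{C\ni a}(m_C-1)=q^3\delta_a,\qquad\sum_Cm_C(m_C-1)=Kq^6 .
\end{equation}

\medskip\noindent\textbf{Local bound: large cells are rare.}
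We need a form of the finite-field Kakeya maximal inequality\ccite{20,21}. We include a proof, using the ideas of refs~19--22, to obtain an explicit constant. Let $\ell_\sigma$ be a line with direction $(\sigma,1)$ for each $\sigma\in\F^2$. Let $\mathcal S\subseteq\F^3$ and $k_\sigma=|\mathcal S\cap\ell_\sigma|$. Then
\begin{equation}\label{eq:kakeya}
\sum_\sigma k_\sigma^3\le6q^2|\mathcal S| .
\end{equation}

For $0\le j<q$, let $V_j$ be the space of functions on $\mathcal S$ given by polynomials of degree at most $j$, with $V_{-1}=0$. Put $\Omega_j=\{\sigma:k_\sigma>j\}$. Suppose that a homogeneous polynomial $H$ of degree $j$ agrees on $\mathcal S$ with a polynomial of lower degree. For $\sigma\in\Omega_j$ their difference has more than $j$ zeros on $\ell_\sigma$, so its restriction to that line is zero. The coefficient of $w^j$ gives $H(\sigma,1)=0$. Therefore $\dim V_j-\dim V_{j-1}$ is at least the dimension of the space of functions on $\Omega_j$ given by two-variable polynomials of degree at most $j$.

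As $j<q$, these polynomials are determined by their values on $\F^2$. So there is a set of $\binom{j+2}{2}$ points on which they take arbitrary values, and every translate of this set has the same property. By averaging, some translate meets $\Omega_j$ in at least $\binom{j+2}2|\Omega_j|/q^2$ points. Summing over $j$,
\[
|\mathcal S|\ge\frac1{q^2}\sum_{j<q}\binom{j+2}2|\Omega_j|=\frac1{q^2}\sum_\sigma\binom{k_\sigma+2}3,
\]
which proves inequality~\eqref{eq:kakeya}.

Now fix $\pi$ and let $\mathcal S$ be its cells with at least $t\ge1$ members. Let $X(a,\pi)$ be the fraction of the points of $\ell_{a,\pi}$ that lie in $\mathcal S$. Since $t|\mathcal S|\le q\sum_aX$, inequality~\eqref{eq:kakeya} gives $\sum_aX^3\le(6/t)\sum_aX$. Averaging over all incident pairs $(a,\pi)$ and using $\av X\le\av{X^3}^{1/3}$ gives $\av{X^3}\le(6/t)^{3/2}$.

Let $\phi_a(t)$ be the fraction of the cells containing $a$ that have at least $t$ members. It is the mean of $X(a,\pi)$ over the planes through $a$. By convexity,
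\begin{equation}\label{eq:rare}
\av{\phi_a(t)}\le(6/t)^{1/2},\qquad\av{\phi_a(t)^3}\le(6/t)^{3/2}.
\end{equation}

\medskip\noindent\textbf{Local bound: small sets of cells hold few neighbours.}
Fix $a$. For a neighbour $b$ put $e=a+b$ and $f=\alpha(a)+\alpha(b)$. The form $g=G_{e,f}$ has
\[
g(u)=f_1^2+f_3^2\lambda^2+e_2\lambda,\qquad g(v)=f_2^2+f_3^2\mu^2+e_1\mu .
\]
The planes through $a$ and $b$ have $(\lambda,\mu)=(\lambda_0+e_2\tau,\mu_0+e_1\tau)$ with $\tau\in\F$. Substituting into equation~\eqref{eq:meet} shows that the cells shared by $a$ and $b$ form a curve
\begin{equation}\label{eq:curve}
\Gamma_b(\tau)=\big(\lambda_0+e_2\tau,\;\mu_0+e_1\tau,\;w_0+\tau+f_3^2\tau^2\big).
\end{equation}
In characteristic two its tangent vector is the constant $(e_2,e_1,1)$. This has two consequences.

First, three curves through a cell have linearly independent tangents exactly when the corresponding members are not collinear.

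Second, three distinct collinear inputs share at most two cells. Indeed, suppose $a+b'=\gamma e$ with $\gamma\neq0,1$. Then $\Gamma_{b'}$ lies over the same line in the $(\lambda,\mu)$ plane, with parameter $\tau/\gamma$. The heights of the two curves differ by a polynomial in $\tau$ of degree at most two, whose linear coefficient $1+1/\gamma$ is nonzero. An ordered pair of neighbours extends to at most $q-2$ collinear triples, so
\begin{equation}\label{eq:coll}
\sum_Cc_C(c_C-1)(c_C-2)\le2Kq^6 .
\end{equation}

We now show that every set $\mathcal S$ of cells containing $a$ satisfies
\begin{equation}\label{eq:joints}
\sum_{C\in\mathcal S}(m_C-1-c_C)\le q^2\delta_a\,(12|\mathcal S|)^{1/3}.
\end{equation}
The proof adapts the deletion argument for joints\ccite{24,25}. Give $\lambda,\mu,w$ the weights $1,1,2$, and put $k=\lfloor(12|\mathcal S|)^{1/3}\rfloor$. The number of monomials of weight at most $k$ is at least $\frac12\binom{k+3}3>|\mathcal S|$. So some nonzero polynomial of weight at most $k$ vanishes on $\mathcal S$.

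Given a subfamily of the curves $\Gamma_b$, call a point of $\mathcal S$ a \emph{joint} if three curves of the subfamily pass through it with independent tangents. We claim that, if there are joints, some curve contains at least one and at most $k$ of them. Suppose not, and let $H$ be a nonzero polynomial of least weight vanishing at all joints. On each curve through a joint, $H$ has degree at most $k$ in $\tau$ and more than $k$ zeros, so its restriction is the zero polynomial. Differentiating along three curves shows that all partial derivatives of $H$ vanish at each joint. By minimality they are zero polynomials. All exponents in $H$ are then even, so $H$ is the square of a polynomial that also vanishes at the joints. Minimality forces $H$ to be a nonzero constant, which is impossible. This proves the claim.

Start from all $q^2\delta_a$ curves. While joints remain, delete a curve supplied by the claim and record its incidences with the current joints. At most $kq^2\delta_a$ incidences are recorded. Initially $m_C-1$ curves pass through $C$. As soon as $C$ is not a joint, the remaining curves through it correspond to collinear members, so there are at most $c_C$ of them. At least $m_C-1-c_C$ incidences are therefore recorded at $C$, which proves inequality~\eqref{eq:joints}.

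\medskip\noindent\textbf{Local bound: conclusion.}
Put $\epsilon=1/32$ and $M=6/\epsilon^2=6144$. Let $M_a$ be the least integer with $M_a\ge M$ and $\phi_a(M_a+1)\le\epsilon$. Let $\mathcal S_a$ be the cells containing $a$ that have more than $M_a$ members, so that $|\mathcal S_a|\le\epsilon q^3$. We split the first sum in equation~\eqref{eq:count} according to whether $C\in\mathcal S_a$.

The cells outside $\mathcal S_a$ contribute at most $\sum_{t=2}^{M_a}\phi_a(t)$ to $\delta_a$. For $M<t\le M_a$ we have $\phi_a(t)>\epsilon$, and so $\phi_a(t)\le\phi_a(t)^3/\epsilon^2$. By inequalities~\eqref{eq:rare}, the average contribution is at most
\[
\sum_{t\le M}\Big(\frac6t\Big)^{1/2}+\frac1{\epsilon^2}\sum_{t>M}\Big(\frac6t\Big)^{3/2}\le2\sqrt{6M}+\frac{2\cdot6^{3/2}}{\epsilon^2\sqrt M}=768 .
\]
By inequality~\eqref{eq:joints}, the cells in $\mathcal S_a$ contribute at most
\[
(12\epsilon)^{1/3}\delta_a+2\epsilon+q^{-3}\sum_{C\ni a,\;m_C>M}(c_C-2).
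\]
The average of the last term is $q^{-6}\sum_{m_C>M}m_C(c_C-2)$. For $m>M$ we have $m^{3/2}\le m(m-1)/\sqrt{M-1}$. H\"older's inequality, equation~\eqref{eq:count} and inequality~\eqref{eq:coll} thus bound this average by
\[
q^{-6}\Big(\sum_{m_C>M}m_C^{3/2}\Big)^{2/3}\Big(\sum_{m_C>M}(c_C-2)^3\Big)^{1/3}\le K\Big(\frac2{M-1}\Big)^{1/3}\le0.07K .
\]
Since $(12\epsilon)^{1/3}<0.73$, we obtain $K\le768+\frac1{16}+0.8K$. This gives inequality~\eqref{eq:K} and completes the proof of inequality~\eqref{eq:bell}.

\medskip\noindent\textbf{Memory, predictable inputs and noisy pairs.}
Include the whole history of the experiment in the hidden variable. Suppose that each of the $2n$ input bits takes either value with probability at most $(1+\eta)/2$, given the hidden variable and the preceding bits. No input pair then has conditional probability above $(1+\eta)^{2n}q^{-6}$. Each trial is thus won with conditional probability at most
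\[
\omega=\min\big\{1,\,(1+\eta)^{2n}2^{12-n/3}\big\}.
\]
For $k$ wins in a predetermined number $N$ of trials, the $p$-value is at most the binomial tail\ccite{28} $\sum_{j\ge k}\binom Nj\omega^j(1-\omega)^{N-j}$.

Depolarized pairs of fidelity 0.92 have independent Pauli errors with probability 0.08. Hashing\ccite{26} distils them at the asymptotic rate $1-h(0.08)-0.08\log_23=0.471$, where $h$ is the binary entropy. One third of this is 0.157. CHSH trials on the same pairs are won with probability 0.816, whose binary relative entropy with respect to $3/4$ is 0.018 bit.

For a finite block, $s$ rounds of hashing consume $s$ pairs. They fail with probability at most the probability that the error lies outside a chosen list, plus $2^{-s}$ times the length of the list\ccite{26}. For 245 pairs, list all errors that affect at most 25 of them. There are at most $3^{25}2^{245h(25/245)}<2^{157}$ such errors. The number of affected pairs has mean 19.6 and variance 18.032, so by Cantelli's inequality it exceeds 25 with probability below 0.306. Taking $s=164$ leaves 81 perfect pairs except with probability $0.306+2^{-7}<1/3$. A win with $r=27$ then gives $p\le2^{-15}<3.1\times10^{-5}$.

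\medskip\noindent\textbf{Limit for symmetric tests.}
Refining the projectors, we may assume that input $a$ selects an orthonormal basis $\{\psi_{a,x}\}$ at A and its complex conjugate at B. Outputs with $\langle\psi_{a,x}|\psi_{b,y}\rangle\neq0$ occur with positive probability, so they must win.

Let $i,j,l$ be independent labels $(a,x)$, with $a$ drawn from the input distribution and $x$ uniform. Put $k_{ij}=d\langle\psi_i|\psi_j\rangle$. Completeness of the bases gives
\[
\av{k_{jl}k_{li}}_l=k_{ji},\qquad\av{|k_{ij}|^2}=d .
\]
We use two local models. Uniformly random outputs have nonzero overlap with probability $\omega_1=\Pr[k_{ij}\neq0]$. In the second model the hidden variable is $l$, and each box outputs $x$ on input $a$ with probability $|\langle\psi_{a,x}|\psi_l\rangle|^2$. Its outputs have nonzero overlap with probability
\[
\omega_2=d^{-2}\av{|k_{jl}|^2|k_{li}|^2\,\mathbf 1[k_{ij}\neq0]}.
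\]

Sum this expression over the three cyclic permutations of $i,j,l$, and fix $T>0$. If $|k_{ij}|\ge T$ and all three overlaps are nonzero, the term containing the two largest overlaps is at least $T|k_{ij}k_{jl}k_{li}|$. Averaging over $l$ with the triangle inequality,
\[
3d^2\omega_2\ge T\av{|k_{ij}k_{jl}k_{li}|\,\mathbf 1[|k_{ij}|\ge T]}\ge T\av{|k_{ij}|^2\,\mathbf 1[|k_{ij}|\ge T]}\ge T(d-T^2\omega_1).
\]
The choice $T^2=d/(2\omega_1)$ gives $\omega_1\omega_2^2\ge1/(72d)$. Apply this to the $N$-fold tensor product of the trial, which replaces $\omega_1,\omega_2,d$ by their $N$th powers, and let $N\to\infty$. We find $\omega_1\omega_2^2\ge1/d$. One of the two models therefore satisfies inequality~\eqref{eq:sym}.

\medskip\noindent\textbf{Limit for all tests.}
We consider finitely many trials, with finite alphabets and finite-dimensional systems. Between trials the boxes may use local operations and classical communication. The two inputs of each trial are independent given the earlier record. The null hypothesis allows arbitrary memory and arbitrary behaviour between trials. Write $D$ for relative entropy and $S$ for von Neumann entropy, both in bits.

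We use the following theorem of Sutter, Berta and Tomamichel\ccite{29}. For a state $\sigma$ and a channel $\mathcal M$ there is a channel $\mathcal R$, depending only on $\sigma$ and $\mathcal M$, such that
\begin{equation}\label{eq:sbt}
D(\mathcal M'\rho\,\|\,\mathcal M'\mathcal R\mathcal M\rho)\le D(\rho\|\sigma)-D(\mathcal M\rho\|\mathcal M\sigma)
\end{equation}
for every state $\rho$ supported within the support of $\sigma$ and every measurement $\mathcal M'$.

Refine all local operations so that each outcome has a single Kraus operator, and add the finer outcomes to the record. The shared state given the record is then pure. Consider one trial, with statistics $P(x,y|a,b)$. Let $\sigma$ be the reduced state at B, and let $\sigma_{x|a}$ be that state conditioned on A's outcome. Let $\Delta$ be the expected loss of entanglement entropy in the trial. Local operations do not increase entanglement entropy on average\ccite{26}, so
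\begin{equation}\label{eq:holevo}
\av{D(\sigma_{x|a}\|\sigma)}_{a,x}=S(\sigma)-\av{S(\sigma_{x|a})}_{a,x}\le\Delta .
\end{equation}

We again compare two local models. The first is $P(x|a)P(y|b)$. Its average relative entropy from the quantum statistics is the mutual information $I$ between the outputs, conditioned on the inputs.

The second conditions on a sample measurement, an idea used for games with independent inputs by Brand\~ao and Harrow\ccite{30}. Let $\mathcal M_b$ be B's measurement for input $b$, and let $\mathcal R_b$ be the channel that the theorem associates with $\sigma$ and $\mathcal M_b$. The hidden variable is a pair $(b',y')$, where $b'$ is drawn from B's input distribution and $y'$ from $P(y'|b')$. Box A samples $x$ from $P(x|a,b',y')$. Box B samples $y$ by applying $\mathcal M_b$ to $\mathcal R_{b'}(|y'\rangle\langle y'|)$. This model has statistics
\[
P(x|a)\,\av{\big(\mathcal M_b\mathcal R_{b'}\mathcal M_{b'}\sigma_{x|a}\big)(y)}_{b'} .
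\]
By convexity and inequality~\eqref{eq:sbt}, its average relative entropy from the quantum statistics is at most
\[
\av{D(\sigma_{x|a}\|\sigma)}_{a,x}-\av{D(\mathcal M_{b'}\sigma_{x|a}\|\mathcal M_{b'}\sigma)}_{a,x,b'} .
\]
Because the inputs are independent, $(a,b')$ has the same distribution as $(a,b)$, and the second average equals $I$. With inequality~\eqref{eq:holevo}, the relative entropy is thus at most $\Delta-I$. The better of the two models achieves $\min\{I,\Delta-I\}\le\Delta/2$.

Now build a local model $L$ for the whole experiment. Between trials it samples the record with the quantum probabilities. In each trial it uses the better model for the record so far. The expected losses $\Delta$ sum to at most the initial entanglement $n$, so the chain rule gives $D(P\|L)\le n/2$ for the complete records. Moving the finer outcomes into the hidden memory cannot increase this quantity, and it leaves a model in the null hypothesis.

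A valid $p$-value obeys $\Pr_L[p\le z]\le z$ for all $z$. Hence $\av{p^{-\theta}}_L\le1/(1-\theta)$ for $0<\theta<1$. The variational formula for relative entropy gives
\[
\theta\av{-\log_2p}_P\le D(P\|L)+\log_2\av{p^{-\theta}}_L\le\frac n2+\log_2\frac1{1-\theta}.
\]
Choosing $\theta=(n+1)/(n+2)$ proves inequality~\eqref{eq:half}.

\end{document}
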